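\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,stmaryrd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ue}{\underline{e}}
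\newcommand{\ug}{\underline{g}}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Representation of the dual optimizer]{On the representation of the dual optimizer by local martingale deflators under random endowment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we consider utility maximization with a bounded random endowment and determine when the regular part of the dual optimizer is the terminal value of a local martingale deflator. Gu, Lin and Yang \cite{GLY16} state that this is always so in a Brownian filtration and ask whether that assumption can be weakened. We show that their statement already fails in the Black--Scholes model with one additional Brownian motion. For continuous prices and an arbitrary filtration, we give a necessary and sufficient condition on the market for the representation to hold. In a Brownian filtration with nowhere constant prices, this condition is equivalent to completeness. We also prove the representation that does hold in the usual incomplete models: the regular part is the terminal value of a local martingale deflator, truncated at an explicit level.
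\end{abstract}

\maketitle

\section{Introduction}
\noindent An agent who maximizes the expected utility of terminal wealth values claims by means of the marginal utility at the optimum. Up to a constant, this marginal utility is the solution of the dual problem. In this paper, we ask whether it is the terminal value of an equivalent local martingale deflator (ELMD) when the agent receives a bounded random endowment $e_T$.

\vspace{2mm}

We recall only the work closest to this question. The duality theory for semimartingale markets without endowment is due to Kramkov and Schachermayer \cite{KS99}. Cvitani\'c, Schachermayer and Wang \cite{CSW01,CSW17} add a bounded endowment and solve the dual problem in $(L^\infty)^*$. The marginal utility is then given by the regular part $\wh Q^r$ of the dual optimizer.

\vspace{2mm}

For $e_T=0$, the representation by an ELMD may fail in the presence of jumps \cite[Example 5.1$'$]{KS99}. It holds for continuous prices by Larsen and \v Zitkovi\'c \cite{LZ07}, and under a $\sigma$-boundedness condition by Kramkov and Weston \cite{KW16}. With endowment, a local martingale property is stated for It\^o-process models in \cite{KZ03}. Gu, Lin and Yang \cite[Theorem 3.7]{GLY16} state the representation for every bounded $e_T$ in a Brownian filtration, and in their Remark 3.6 they leave open whether the assumption on the filtration is needed. Larsen, Soner and \v Zitkovi\'c \cite{LSZ16} find that an unspanned endowment makes the value functions discontinuous at maturity, a ``facelift'', and deduce that $\wh Q$ need not be countably additive. This does not rule out a representation by a strict local martingale.

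\vspace{2mm}

It turns out that the theorem of \cite{GLY16} is false as stated (Proposition \ref{ex}). We replace it with a sharp result that makes no assumption on the filtration:

\vspace{2mm}

{\it Let the prices be continuous. The regular part $\wh Q^r$ is the terminal value of an ELMD for all utilities, bounded endowments and interior initial capitals if and only if the following holds. Whenever the prices move just before a predictable time $\tau$ and some strictly positive claim has subhedging price zero at $\tau-$, there is a local martingale deflator that is positive at $\tau-$ and vanishes at maturity.}

\vspace{2mm}

In a Brownian filtration with nowhere constant prices, only complete markets satisfy this condition. We therefore also describe what is true in the other markets. The least supermartingale deflator ending at $d\wh Q^r/d\PP$ is always an ELMD times a decreasing process, and the latter moves only when the optimal wealth touches the superhedging price of $-e_T$. In the usual incomplete models this leads to the formula
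$$
y\,\frac{d\wh Q^r}{d\PP}=yZ_T\wedge U'(e_T-\ue_{T-}),
$$
where $Z$ is an ELMD and $\ue$ is the subhedging price of $e_T$. For prices with jumps we obtain a less explicit criterion, in which the physical measure is allowed to vary.

\vspace{2mm}

We keep the guiding idea of \cite{GLY16} that mass is lost only where total wealth vanishes, but we value the endowment at its subhedging price. Decreasing dual factors carried by the set where a constraint binds are familiar from problems with borrowing constraints \cite{HP93,EJ98,MS20}. In a Markovian model, the truncation level above is the critical value $z_c$ of \cite{LSZ16}. To dispose of lost mass we use local martingales that end at zero, the dual counterparts of the suicide strategies of \cite{HP81}; see also \cite{Dud77}. For necessity, we construct endowments with a prescribed dual optimizer.

\vspace{2mm}

Section 2 fixes the setting. Section 3 contains the counterexample and the statements of our results, which are proved in Section 4. Two lemmas on local martingales are collected in Section 5.

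\section{Formulation of the problem}
\noindent We work in the setting of \cite{CSW01,GLY16}. The bond is constant, and the stock-price process $S=(S^i)_{1\le i\le d}$ is a strictly positive semimartingale on a space $(\Omega,\cF_T,(\cF_t)_{0\le t\le T},\PP)$ that satisfies the usual hypotheses, with $\cF_0$ trivial. A predictable $S$-integrable process $H$ is admissible if $H\cdot S$ is bounded from below by a constant. The following two assumptions are in force throughout.

\begin{assumption}\label{NA}
The set $\cM$ of equivalent local martingale measures for $S$ is not empty.
\end{assumption}

The agent has an endowment $e_T$ with $\rho:=\|e_T\|_\infty<\infty$ and a utility function $U$, which is $-\infty$ on $(-\infty,0]$. The primal problem is
$$
u(x):=\sup_{H\ {\rm admissible}}\EE\big[U(x+(H\cdot S)_T+e_T)\big].
$$

\begin{assumption}\label{UA}
On $(0,\infty)$, the function $U$ is strictly increasing, strictly concave and continuously differentiable. It satisfies $U'(0)=\infty$, $U'(\infty)=0$, $U(\infty)>0$ and $\limsup_{x\to\infty}xU'(x)/U(x)<1$. Moreover, $|u(x)|<\infty$ for some $x>\rho$.
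\end{assumption}

Whenever $U$, $e_T$ or the physical measure varies, it ranges over the data that satisfy Assumption \ref{UA}. The utility $U^\circ(x):=1-1/x$ always does.

\vspace{2mm}

Let $V$ be the conjugate of $U$ and $I:=-V'$. Let $\cD$ be the weak-star closure of $\cM$ in $(L^\infty)^*$, which is the dual domain of \cite{CSW01} by the proof of \cite[Proposition 3.1]{GLY16}. Writing $Q^r$ for the regular part of $Q$, the dual problem is
$$
v(y):=\inf_{Q\in\cD}\Big\{\EE\Big[V\Big(y\frac{dQ^r}{d\PP}\Big)\Big]+y\langle Q,e_T\rangle\Big\},\qquad y>0.
$$
Put $x_0:=\sup_{\QQ\in\cM}\EE^\QQ[-e_T]$.

\begin{theorem}[Theorem 3.1 and Lemma 4.4 in \cite{CSW01}, as corrected in \cite{CSW17}]\label{csw}\leavevmode
\begin{enumerate}
\item The function $v$ is finite, and $u(x)\le v(y)+xy$ for all $x\in\mathbb R$ and $y>0$. For each $x>x_0$, equality holds for some $y$.
\item For each $y>0$ there is a dual optimizer $\wh Q_y$, and $h_y:=d\wh Q^r_y/d\PP$ does not depend on its choice.
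\item If $x>x_0$ and $u(x)=v(y)+xy$, there is an optimal wealth process $\wh X=x+\wh H\cdot S$, with $\wh H$ admissible, and
$$
\wh f:=\wh X_T+e_T=I(yh_y)>0,\qquad h_y>0,\qquad \EE[h_y\wh f]=x+\langle\wh Q_y,e_T\rangle .
$$
\end{enumerate}
\end{theorem}

In the situation of (3), we call $y$ \emph{interior}. If $u$ is differentiable at $x$, this means that $y=u'(x)$, which is the case considered in \cite{GLY16}.

\vspace{2mm}

Let $\cX(1)$ be the set of nonnegative processes $1+H\cdot S$. Let $\cY$ be the set of nonnegative c\`adl\`ag processes $Y$ such that $XY$ is a supermartingale for all $X\in\cX(1)$. Let $\cZ$ be the set of \emph{local martingale deflators}, that is, of nonnegative local martingales $Z$ such that $ZS$ is a local martingale. By \cite{AS94}, $XZ$ is then a local martingale for all $X\in\cX(1)$, so that $\cZ\subset\cY$. An ELMD is a strictly positive element of $\cZ(1):=\{Z\in\cZ:Z_0=1\}$.

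A random variable is \emph{representable} if it equals $Z_T$ for some $Z\in\cZ(1)$. If the random variable is strictly positive, then $Z$ is automatically an ELMD.

\vspace{2mm}

All processes and the filtration are extended as constants after $T$, and $X_{0-}:=X_0$. Predictable times take values in $[0,T]\cup\{\infty\}$, while their announcing sequences may exceed $T$. The time $\tau_F$ equals $\tau$ on $F$ and $\infty$ elsewhere. For an increasing process $C\ge0$, the measure $dC$ has mass $C_0$ at zero, and $\one_\Gamma\cdot C:=\int_{[0,\cdot]}\one_\Gamma\,dC$.

We shall use three known facts.

\begin{lemma}\label{known}\leavevmode
\begin{enumerate}[(i)]
\item {\rm\cite[Corollary 5.2]{GLY16}} For each $Q\in\cD$ there are $\QQ^n\in\cM$ such that $d\QQ^n/d\PP\to dQ^r/d\PP$ a.s.\ and $\EE^{\QQ^n}[e_T]\to\langle Q,e_T\rangle$.
\item {\rm\cite[Proposition A.1]{CSW01}} If $\QQ^n\in\cM$ and $d\QQ^n/d\PP\to h$ a.s., then every weak-star cluster point $Q$ of $(\QQ^n)$ satisfies $dQ^r/d\PP=h$.
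\item {\rm(Optional decomposition, \cite{Kra96})} Let $S$ be continuous and $g\in L^\infty$. There is a c\`adl\`ag process $\ug$, the \emph{subhedging price} of $g$, such that
$$
\ug_\sigma=\operatorname*{ess\,inf}_{\QQ\in\cM}\EE^\QQ[g|\cF_\sigma]
$$
for all stopping times $\sigma$, and the family on the right is directed downwards. Moreover, $\ug=\ug_0+H\cdot S+J$ for some $H$ and some adapted increasing process $J$ with $J_0=0$.
\end{enumerate}
\end{lemma}

Part (i) is proved in \cite{GLY16} independently of the main theorem there. We write $\ue$ for the subhedging price of $e_T$, so that $\ue_0=-x_0$. The next lemma serves to identify dual optimizers.

\begin{lemma}\label{verif}
Let $f=x+(H\cdot S)_T+e_T>0$, where $H$ is admissible and $U(f)$ is bounded from above. Let $y>0$ and $h:=U'(f)/y$. Suppose that $\QQ^n\in\cM$ satisfy $d\QQ^n/d\PP\to h$ in probability and
$$
x+\limsup_n\EE^{\QQ^n}[e_T]\le\EE[hf]<\infty .
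$$
Then $h_y=h$ and $\EE[U(f)]=u(x)=v(y)+xy$.
\end{lemma}

\begin{proof}
Pass to a subsequence whose densities converge a.s., and let $Q$ be a cluster point. Then $dQ^r/d\PP=h$ and $x+\langle Q,e_T\rangle\le\EE[hf]$. Since $V(yh)=U(f)-yhf$, we have
$$
v(y)+xy\le\EE[V(yh)]+y\langle Q,e_T\rangle+xy\le\EE[U(f)]\le u(x)\le v(y)+xy .
$$
Thus equality holds throughout, and $Q$ is a dual optimizer.
\end{proof}

\section{Revisit the representation theorem in \cite{GLY16}}
\noindent We first show that a Brownian filtration does not suffice for the representation.

\begin{proposition}\label{ex}
Let $T=2$, let the filtration be generated by independent Brownian motions $W$ and $B$, and let $S_t=e^{W_t-t/2}$. For every $U$ there is a bounded endowment with $x_0<0$ and $u'(0)=1$ such that no local martingale in $\cY$ has terminal value $h_1$.
\end{proposition}

\begin{proof}
Let $A:=\{W_1\le0\}$. Define a martingale $N$ by $N=1$ on $[0,1]$ and
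$$
N_t:=\one_{A^c}+\tfrac12\one_A\big(1+e^{B_t-B_1-(t-1)/2}\big),\qquad 1\le t\le 2.
$$
Put
$$
h:=N_2\big(1-\tfrac12\one_{A\cap\{W_2\le0\}}\big),\qquad e_T:=I(h).
$$
Since $h\ge1/4$, the endowment is bounded. Since $\PP\in\cM$, the value $u(x)$ is finite for $x>\rho$.

Let $t_n:=2-1/n$, $A_n:=A\cap\{W_{t_n}\le0\}$ and $\xi_n:=\exp(n^2(B_2-B_{t_n})-n^3/2)$. Define
$$
\frac{d\QQ^n}{d\PP}:=N_2\big(1-\tfrac12\one_{A_n}\big)+\tfrac12\one_{A_n}N_{t_n}\xi_n .
$$
The density process is strictly positive and is a stochastic integral with respect to $B$, so $\QQ^n\in\cM$. As $\xi_n\to0$ in probability, the densities tend to $h$ in probability. Weighting by $\xi_n$ shifts $B_2-B_{t_n}$ by $n$, and $e_T\le I(N_2/2)$. Hence
$$
\EE[\one_{A_n}N_{t_n}\xi_ne_T]\le\EE\Big[N_{t_n}I\big(\tfrac14(1+e^{B_2-B_1-1/2+n})\big)\Big]\longrightarrow0,
$$
and so $\EE^{\QQ^n}[e_T]\to\EE[he_T]$. Lemma \ref{verif}, with $x=0$, $H=0$ and $y=1$, gives $h_1=h$ and $u(0)=\EE[U(e_T)]$.

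The claim $\one_{A^c}$ is replicable at cost $1/2$, and $e_T=I(1)$ on $A^c$. Therefore $x_0\le-I(1)/2<0$. Moreover, for small $\varepsilon$ of either sign,
$$
u(\varepsilon)\ge\EE[U(e_T+2\varepsilon\one_{A^c})]=u(0)+\varepsilon+o(\varepsilon).
$$
Since $u$ is concave, $u'(0)=1$.

Now let $Y\in\cY$ satisfy $Y_2=h$, and fix $t\in[1,2)$. The process that equals $1$ up to time $t$ and $\PP(W_2>0|\cF_s)/\PP(W_2>0|\cF_t)$ for $s\ge t$ belongs to $\cX(1)$. Since $N_2$ and $W_2$ are conditionally independent given $\cF_t$, we get
$$
Y_t\ge\frac{\EE[N_2\one_{\{W_2>0\}}|\cF_t]}{\PP(W_2>0|\cF_t)}=N_t .
$$
Thus $Y_{2-}\ge N_2=2Y_2$ on $A\cap\{W_2\le0\}$. So $Y$ jumps with positive probability, whereas every local martingale of this filtration is continuous.
\end{proof}

\begin{remark}
The proof in \cite{GLY16} rests on Lemma 4.12 of that paper. This lemma uses a conditional expectation of $e_T$ under a finitely additive measure, which need not exist as a random variable.
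\end{remark}

From now on the filtration is arbitrary. Our first theorem locates the obstruction to the representation.

\begin{theorem}\label{structure}
Let $S$ be continuous, let $y$ be interior, and put $G:=\wh X+\ue$. The set $\{Y\in\cY:Y_T\ge h_y\}$ has a least element $\wh Y$, and $\wh Y_T=h_y$. Moreover, $G\ge0$ and $\wh Y=ZD$, where $Z$ is an ELMD and $D$ is a predictable nonincreasing process with $D_0=1$ and
$$
\int_{(0,T]}\one_{\{G_{t-}>0\}}\,dD_t=0 .
$$
In particular, $h_y$ is representable if $G_->0$ on $[0,T]$.
\end{theorem}

For $e_T=0$ we have $G=\wh X>0$, and we recover the result of \cite{LZ07}. In the usual incomplete models, the only obstruction is a jump of $D$ at maturity.

\begin{assumption}\label{noise}
The process $S$ is continuous, $\cF_{T-}=\cF_T$, and some element of $\cZ$ is strictly positive on $[0,T)$ and vanishes at $T$.
\end{assumption}

By Lemma \ref{bet}(iii), applied under a measure in $\cM$, the last requirement holds if there is a continuous local martingale $\beta$ with $[\beta,S]=0$ that is constant on no interval $[t,T]$, $t<T$. Thus the assumption covers continuous prices in any Brownian or Brownian--Poisson filtration with more Brownian motions than stocks.

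\begin{theorem}\label{cap}
Let Assumption \ref{noise} hold, and put $\phi:=e_T-\ue_{T-}\ge0$.
\begin{enumerate}
\item For every interior $y$, there is an ELMD $Z$ such that
$$
yh_y=yZ_T\wedge U'(\phi),\qquad \wh X_T=\big(I(yZ_T)-e_T\big)\vee(-\ue_{T-}).
$$
\item For interior $y$, the optimizer $h_y$ is representable if and only if $\wh Y_{T-}=\wh Y_T$.
\item Suppose in addition that $S$ is a.s.\ constant on no interval $[t,T]$, $t<T$, and fix $e_T$. Then $h_y$ is representable for every physical measure $\PP'\sim\PP$, every $U$ and every interior $y$ if and only if $\phi=0$ a.s.
\end{enumerate}
\end{theorem}

To characterize the markets in which no endowment creates an obstruction, we need three notions. None of them involves the agent, and all are invariant under equivalent changes of measure.

\begin{definition}
Let $S$ be continuous. A predictable time $\tau$ is
\begin{enumerate}
\item \emph{active}, if $\tau>0$ and, on $\{\tau\le T\}$, $S$ is constant on no interval $[t,\tau]$, $t<\tau$;
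\item \emph{singular}, if some $g\in L^\infty$ with $g>0$ a.s.\ satisfies $\ug_{\tau-}=0$ on $\{\tau\le T\}$;
\item \emph{exhaustible}, if some $Z\in\cZ$ satisfies $Z_{\tau-}>0$ and $Z_T=0$ on $\{\tau\le T\}$.
\end{enumerate}
\end{definition}

We can now state the main result.

\begin{theorem}\label{main}
If $S$ is continuous, the following are equivalent:
\begin{enumerate}
\item[(a)] $h_y$ is representable for every $U$, every bounded $e_T$ and every interior $y$;
\item[(b)] the same holds for the single utility $U^\circ$;
\item[(c)] every active singular time is exhaustible.
\end{enumerate}
If $S$ is continuous, the following are also equivalent:
\begin{enumerate}
\item[(a$'$)] $h_y$ is representable for every $U$, every bounded $e_T$ and every $y>0$;
\item[(b$'$)] the same holds for the single utility $U^\circ$;
\item[(c$'$)] {\rm(c)} holds, and the time $0$ is exhaustible if it is singular;
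\item[(d$'$)] the set $\{Z_T:Z\in\cZ(1)\}$ is closed in probability.
\end{enumerate}
For an arbitrary semimartingale $S$, condition {\rm(d$'$)} holds if and only if {\rm(a$'$)} holds under every physical measure $\PP'\sim\PP$.
\end{theorem}

\begin{corollary}\label{brown}
Suppose that all local martingales are continuous, as in a Brownian filtration, and that $S$ is a.s.\ constant on no interval of $[0,T]$. Then {\rm(a)} holds if and only if $\cM$ is a singleton.
\end{corollary}

\begin{remark}
Neither hypothesis of Corollary \ref{brown} can be dropped.
\begin{enumerate}[(i)]
\item Under Assumption \ref{noise}, every predictable time that avoids $T$ is exhaustible. Hence (c$'$) holds if $S$ is constant on some, possibly random, interval before $T$.
\item Let $S_t=e^{W_t-t/2}$, and let the filtration be generated by $W$ and $\one_{\{\zeta\le t\}}$, where $\zeta$ is uniform on $(0,T)$ and independent of $W$. The market is incomplete. After $\zeta$ we have $\ug_t=\EE[g|\cF_t]$, so every singular time satisfies $\tau\le\zeta$ on $\{\tau\le T\}$. The deflator $Z_t=\one_{\{t<\zeta\}}T/(T-t)$ shows that (c$'$) holds.
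\end{enumerate}
\end{remark}

\section{Proof of Theorems \ref{structure}, \ref{cap} and \ref{main}}
\noindent The proofs share three ingredients, which occupy the first three subsections.

We call $(X^\circ,Z^\circ)\in\cX(1)\times\cZ(1)$ a \emph{reference pair} if $X^\circ Z^\circ$ is a strictly positive martingale. Given such a pair, we put $d\PP^\circ:=X^\circ_TZ^\circ_T\,d\PP$, write $\EE^\circ$ for the corresponding expectation, and define
$$
\cN:=\{Z/Z^\circ:Z\in\cZ\},\qquad \cN(1):=\{N\in\cN:N_0=1\}.
$$
The elements of $\cN$ are $\PP^\circ$-local martingales. If $S$ is continuous, then
\begin{equation}\label{orth}
\cN=\{N\ge0: N\text{ is a $\PP^\circ$-local martingale and }[N,S]=0\}.
\end{equation}
Indeed, $Z^\circ N\in\cZ$ means that $N/X^\circ$ and $NS/X^\circ$ are $\PP^\circ$-local martingales. Since $1/X^\circ$ and $S/X^\circ$ are continuous $\PP^\circ$-local martingales, this says that $N$ has zero covariation with both of them, or equivalently with $S$.

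Unless stated otherwise, we take $X^\circ=1$, so that $\PP^\circ$ is a fixed element of $\cM$.

\subsection{The least dual supermartingale}
Let $S$ be continuous, and fix a countable dense set $\TT\subset[0,T]$ that contains $0$ and $T$. Put
$$
\sigma_r:=\inf\{t>r:S_t\ne S_r\}\wedge T,\qquad
\cI:=\;\rrbracket0,T\rrbracket\setminus\bigcup_{r\in\TT}\;\rrbracket r,\sigma_r\rrbracket .
$$
The set $\cI$ is predictable, and a predictable time is active exactly when its graph lies in $\cI$.

\begin{proposition}\label{least}
Let $\QQ^n\in\cM$ have density processes $Z^n$ with $Z^n_T\to h$ a.s. Let $g\in L^\infty$ and $X=x+H\cdot S$, with $H$ admissible, satisfy
$$
f:=X_T+g\ge0,\qquad x+\EE^{\QQ^n}[g]\longrightarrow\EE[hf].
$$
Then $\{Y\in\cY:Y_T\ge h\}$ has a least element $\wh Y$. It satisfies $\wh Y_T=h$ and
$$
K:=\wh Y/Z^\circ=1+L-C,
$$
where $L$ is a $\PP^\circ$-local martingale with $L_0=0$ and $[L,S]=0$, and $C\ge0$ is predictable and increasing with $\EE^\circ[C_T]\le1$. The process $G:=X+\ug$ is nonnegative, and $dC$ is carried by $\{G_-=0\}\cap(\cI\cup\llbracket0\rrbracket)$.
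\end{proposition}

\begin{proof}
\emph{Existence.} Suppose that $\widetilde Y\ge0$ is indexed by $\TT$ and that $X'\widetilde Y$ is a supermartingale on $\TT$ for every $X'\in\cX(1)$. Then the right-continuous regularization of $\widetilde Y$ belongs to $\cY$, has terminal value $\widetilde Y_T$, and is dominated by $\widetilde Y$ on $\TT$.

By Fatou's lemma this applies to $\liminf_nZ^n$, so the set in question is not empty. As the set is stable under minima, it contains a decreasing sequence that converges to its essential infimum at every $t\in\TT$. Regularizing the limit gives the least element $\wh Y$. It satisfies $\wh Y_T=h$ and
\begin{equation}\label{below}
\wh Y_r\le\liminf_nZ^n_r,\qquad r\in\TT.
\end{equation}

Let $K=1+L-C$ be the Doob--Meyer decomposition under $\PP^\circ$, with $C_0=1-K_0\ge0$. For each $\pi\in\mathbb R$, the process $K\cE(\pi(S^i-S^i_0))$ is a $\PP^\circ$-supermartingale. Integration by parts gives $\pi\,d[L,S^i]\le dC$. As $\pi$ is arbitrary, $[L,S^i]=0$.

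\emph{Intervals where $S$ is constant.} Fix $r\in\TT$. Let $K'$ equal $\EE^\circ[K_{\sigma_r}|\cF_t]$ on $\llbracket r,\sigma_r\rrbracket$ and $K$ elsewhere. Then $K'\le K$ and $K'_T=K_T$. Since all wealth processes are constant on this interval, $Z^\circ K'\in\cY$. By minimality $K'=K$, whence $C_{\sigma_r}=C_r$. So $dC$ is carried by $\cI\cup\llbracket0\rrbracket$.

\emph{The set $\{G_->0\}$.} For every $\QQ\in\cM$ we have $X_t\ge\EE^\QQ[X_T|\cF_t]\ge-\EE^\QQ[g|\cF_t]$, so $G\ge0$. Let $J$ be the increasing part of $\ug$, and fix $r\in\TT$. For $t\ge r$, the process $G_t-(J_t-J_r)$ equals $G_r$ plus a stochastic integral with respect to $S$. Let $X^r$ be this continuous process stopped at its first zero. Then $0\le X^r\le G$, and in particular $X^r_T\le f$.

The process $X-X^r\ge-\ug$ is bounded from below, so it is a $\QQ^n$-supermartingale on $[r,T]$. Hence
$$
\EE[Z^n_T(f-X^r_T)]+\EE[Z^n_rG_r]\le x+\EE^{\QQ^n}[g].
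$$
Fatou's lemma and the supermartingale property of $\wh YX^r$ now give
$$
\EE\big[G_r\liminf_nZ^n_r\big]\le\EE[hX^r_T]\le\EE[G_r\wh Y_r].
$$
By \eqref{below} both inequalities are equalities, and the middle term is finite. For $r=0$ this yields $G_0C_0=0$. For every $r$ it shows that $KX^r$ is a $\PP^\circ$-martingale on $[r,T]$. Since $[L,S]=0$, this forces $\int_{(r,T]}X^r\,dC=0$.

Finally, suppose that $t>0$ and $G_{t-}(\omega)>0$. If $r\in\TT$ is close enough to $t$ from the left, then $G_s-(J_s-J_r)\ge G_{t-}/2$ for $s\in[r,t)$, and so $X^r_t(\omega)>0$. Thus $dC$ does not charge $\{G_->0\}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{structure}:}
By Lemma \ref{known}(i) and Theorem \ref{csw}(3), Proposition \ref{least} applies with $h=h_y$, $g=e_T$ and $X=\wh X$. Since $G_0=x-x_0>0$, we have $C_0=0$.

As $K_T>0$, both $K$ and $K_-$ are strictly positive. By \cite[Theorem II.8.21]{JS03}, $K=ND$, where $N$ is a positive $\PP^\circ$-local martingale, $D$ is positive, predictable and of finite variation, and $N_0=D_0=1$. Comparing decompositions gives $dL=D\,dN$ and $dC=-N_-\,dD$. Hence $Z:=Z^\circ N$ is an ELMD by \eqref{orth}, and $D$ has the stated properties.\hfill$\square$

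\subsection{Absorption of the lost mass}
Let $S$ be continuous, and let $C\ge0$ be a predictable increasing process with $\EE^\circ[C_T]<\infty$. We say that a process $R\ge0$ \emph{absorbs} $C$ if $R_T=0$, $[R,S]=0$, and $R-C$ is a $\PP^\circ$-local martingale null at zero.

If $R$ absorbs the process $C$ of Proposition \ref{least}, then $K+R=1+L+(R-C)$ belongs to $\cN(1)$ and ends at $K_T$. Therefore $h$ is representable in that case.

Call a predictable set $\Gamma\subset\llbracket0,T\rrbracket$ \emph{elementary} if there is $N\in\cN$ such that $N_{t-}(\omega)>0$ and $N_T(\omega)=0$ for all $(\omega,t)\in\Gamma$.

\begin{lemma}\label{absorb}\leavevmode
\begin{enumerate}[(i)]
\item An integrable countable sum of absorbable processes is absorbable.
\item If $\Gamma$ is a countable union of elementary sets, then $\one_\Gamma\cdot C$ is absorbable.
\item Let $\tau$ be predictable and $F_j\in\cF_{\tau-}$. If every $\tau_{F_j}$ is exhaustible, then so is $\tau_F$, where $F=\bigcup_jF_j$.
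\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{sum}.

For (ii), note that predictable subsets of elementary sets are elementary. By (i), we may therefore assume that $\Gamma$ is elementary and that $N_-\ge\varepsilon>0$ on $\Gamma$. Put $\xi:=\int_{[0,\cdot]}\one_\Gamma N_-^{-1}\,dC$. Since $\xi$ is predictable, $R:=N\xi$ equals $\one_\Gamma\cdot C+\xi\cdot N$. Moreover, $N_T=0$ on $\{\xi_T>0\}$. So $R$ absorbs $\one_\Gamma\cdot C$.

For (iii), the graphs of the times $\tau_{F_j}$ are elementary. By (ii), some $R$ absorbs $C:=\one_{\llbracket\tau_F,\infty\llbracket}$. Then $N:=1+R-C$ belongs to $\cN$, and on $\{\tau_F\le T\}$ it satisfies $N_{\tau-}\ge1$ and $N_T=0$.
\end{proof}

\begin{proposition}\label{cover}
Suppose that $dC$ is carried by a predictable set $\Lambda$ and that every predictable time with graph in $\Lambda$ is exhaustible. Then $C$ is absorbable.
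\end{proposition}

\begin{proof}
Among the countable unions of elementary sets, choose $\Gamma^*$ that maximizes $\EE^\circ[(\one_{\Gamma^*}\cdot C)_T]$. By Lemma \ref{absorb}(ii), it suffices to show that $C':=\one_{\Lambda\setminus\Gamma^*}\cdot C$ vanishes. Suppose that it does not.

For $a>0$, the time $\gamma_a:=\inf\{t:C'_t\ge a\}$ is predictable. For each $\omega$ and Lebesgue-almost every $a$ with $\gamma_a\le T$, we have
\begin{equation}\label{gamma}
(\omega,\gamma_a)\in\Lambda,\qquad\text{and}\qquad dC'\text{ charges }[\gamma_a,t]\text{ for every }t>\gamma_a .
\end{equation}
The first property holds because $dC'$ is the image of Lebesgue measure on $(0,C'_T]$ under $a\mapsto\gamma_a$. The second can fail only if $C'$ takes the value $a$ on an interval, which happens for countably many $a$. By Fubini's theorem, we can choose $a$ such that $\tau:=\gamma_a$ is finite with positive probability and \eqref{gamma} holds a.s.\ on $\{\tau\le T\}$.

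By assumption, some $N\in\cN$ satisfies $N_{\tau-}>0$ and $N_T=0$ on $\{\tau\le T\}$. So $\Gamma:=\llbracket\tau,T\rrbracket\cap\{N_->0\}$ is elementary. Since $\EE^\circ[N_\tau|\cF_{\tau-}]=N_{\tau-}$, the event $\{\tau\le T,\ N_\tau>0\}$ has positive probability. On this event $\Gamma$ contains $[\tau,t]\cap[0,T]$ for some $t>\tau$, so $dC'$ charges $\Gamma$. This contradicts the choice of $\Gamma^*$.
\end{proof}

\subsection{Endowments with a prescribed dual optimizer}\label{sub3}
In this subsection $U=U^\circ$, and we use a reference pair such that
\begin{equation}\label{base}
(X^\circ_T)^{-2}=y^\circ Z^\circ_T\qquad\text{for some }y^\circ>0 .
\end{equation}
If $\PP\in\cM$, we take $X^\circ=Z^\circ=1$. If $S$ is continuous, Theorems \ref{csw} and \ref{structure} with $e_T=0$ and $x=1$ provide such a pair, namely $(\wh X,\wh Y)$.

\begin{proposition}\label{realize}
Let $S$ be continuous or $\PP\in\cM$. Let $N^n\in\cN(1)$ satisfy $N^n_T\to k$ in probability. Assume one of the following:
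\begin{enumerate}[(i)]
\item {\rm(b$'$)} holds;
\item {\rm(b)} holds, and all $N^n$ are identically $1$ on an event $E$ with $\inf_{\QQ\in\cM}\QQ(E)>0$.
\end{enumerate}
Then $k=N_T$ for some $N\in\cN(1)$.
\end{proposition}

\begin{proof}
For $j\ge2$, let $\theta_j:=\inf\{t:X^\circ_t\notin(1/j,j)\}$. These times are predictable, and almost surely they are infinite for large $j$.

\emph{Step 1. Suppose that all $N^n$ are constant after $\theta:=\theta_j$, for some $j$.} This covers the case $\PP\in\cM$, where $\theta_j=\infty$.

By stopping and passing to a subsequence, we may assume that the $N^n$ are $\PP^\circ$-martingales and that $A_n:=\{|N^n_T-k|>2^{-n}\}$ satisfies $\PP^\circ(A_n)\le8^{-n}$. The $\PP^\circ$-martingale $\overline N:=\sum_{n\ge1}2^{-n}N^n$ belongs to $\cN(1)$ by Lemma \ref{sum}. Put
$$
M^n:=\tfrac13(1+\overline N+N^n),\qquad \kappa:=\tfrac13(1+\overline N_T+k),
$$
$$
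e_T:=\kappa^{-1/2}X^\circ_\theta,\qquad f:=\kappa^{-1/2}X^\circ_T,\qquad h:=\kappa Z^\circ_T .
$$
Since $\kappa\ge1/3$ is $\cF_\theta$-measurable, $e_T$ is bounded and $f-e_T$ is the terminal gain of an admissible strategy. By \eqref{base}, $U'(f)=y^\circ h$. Also $\EE[hf]=\EE^\circ[\kappa^{1/2}]\le1$.

For $n\ge j$, the stopped process $(Z^\circ M^n)^{\theta_n}$ is a martingale, because it is dominated by the martingale $n(X^\circ Z^\circ M^n)^{\theta_n}$. Let $Z^*$ be the density process of some element of $\cM$. Then
$$
\frac{d\QQ^n}{d\PP}:=M^n_TZ^\circ_{\theta_n}\frac{Z^*_T}{Z^*_{\theta_n}}
$$
defines $\QQ^n\in\cM$, and these densities tend to $h$. As $e_T$ is $\cF_\theta$-measurable, $\EE^{\QQ^n}[e_T]=\EE^\circ[M^n_T\kappa^{-1/2}]$. Using $3\kappa\ge2^{-n}N^n_T$ on $A_n$ and the Cauchy--Schwarz inequality, we obtain
$$
\EE^{\QQ^n}[e_T]-\EE[hf]=\tfrac13\EE^\circ\big[(N^n_T-k)\kappa^{-1/2}\big]\le2^{-n}+\EE^\circ\big[\one_{A_n}(2^nN^n_T)^{1/2}\big]\le2^{1-n}.
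$$
Lemma \ref{verif} with $x=0$ shows that $h_{y^\circ}=h$ and $u(0)=v(y^\circ)$. In case (ii), we have $\kappa=1$ and $e_T\ge1/j$ on $E$. Since $e_T>0$, it follows that $x_0<0$, so $y^\circ$ is interior.

In both cases $h$ is representable, that is, $\kappa=N'_T$ for some $N'\in\cN(1)$. The supermartingale property gives $3N'\ge1+\overline N$. Hence $N:=3N'-1-\overline N$ belongs to $\cN(1)$, and $N_T=k$.

\emph{Step 2. The general case, with $S$ continuous.} We may assume that $N^n\ge1/2$. Indeed, if $N\in\cN(1)$ ends at $(1+k)/2$, then $2N-1$ belongs to $\cN(1)$ and ends at $k$.

By Koml\'os' lemma and a diagonal argument, we pass to forward convex combinations such that $N^n_{\theta_j-}\to k_j\in[1/2,\infty)$ a.s.\ for every $j\ge2$. Note that $k_j=k$ on $\{\theta_j=\infty\}$. Step 1, applied to $1+\one_{\rrbracket0,\theta_2\llbracket}\cdot N^n$, gives $N^{(2)}\in\cN(1)$ with $N^{(2)}_T=k_2$.

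Let $j\ge3$, $c\in\{j-1,1/(j-1)\}$ and $A:=\{\theta_{j-1}<\infty,\ 1/X^\circ_{\theta_{j-1}}=c\}$. Step 1, applied to
$$
1+\Big(\one_A\one_{\llbracket\theta_{j-1},\theta_j\llbracket}\big/N^n_{\theta_{j-1}-}\Big)\cdot N^n,
$$
gives $N^A\in\cN(1)$ with $N^A_T=\one_{A^c}+\one_Ak_j/k_{j-1}$.

Let $\Psi$ be the process $|1/X^\circ-c|$ stopped at $\theta_{j-1}$. It is a bounded $\PP^\circ$-martingale, and it vanishes exactly on $A$ from time $\theta_{j-1}$ on. The supermartingale $N^A\Psi$ has the same initial and terminal values as $\Psi$, so it equals $\Psi$. Thus $N^A=1$ except on $A$ from time $\theta_{j-1}$ on.

Adding the two processes $N^A-1$ that correspond to the two values of $c$, we obtain $N^{(j)}\in\cN(1)$ with $N^{(j)}=1$ on $\llbracket0,\theta_{j-1}\llbracket$ and $N^{(j)}_T=k_j/k_{j-1}$. Now put
$$
N:=N^{(2)}+\sum_{j\ge3}k_{j-1}\big(N^{(j)}-1\big).
$$
The $j$-th term is the integral of the locally bounded predictable process $k_{j-1}\one_{\llbracket\theta_{j-1},\infty\llbracket}$ with respect to $N^{(j)}$, and the sum is locally finite. So $N$ is a $\PP^\circ$-local martingale with $N_0=1$, $[N,S]=0$ and $N_T=k$.

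It remains to check that $N\ge0$. Put $k_1:=1$ and $\theta_1:=0$. By the supermartingale property, $N^{(j)}\ge k_j/k_{j-1}$ from time $\theta_j$ on. The sum therefore telescopes to $N\ge k_{m-1}N^{(m)}\ge0$ on each interval $\llbracket\theta_{m-1},\theta_m\llbracket$.
\end{proof}

\subsection{Proof of the main result}
We shall use the following observation. If $\tau$ is active, then there is $a\in\mathbb R^d$ such that
\begin{equation}\label{direction}
a^\top S\text{ is constant on no interval }[t,\tau],\ t<\tau,\text{ a.s.\ on }\{\tau\le T\}.
\end{equation}
Indeed, for each $\omega$ the vectors that fail form a proper subspace, so Lebesgue-almost every $a$ works by Fubini's theorem.

\vspace{2mm}

\noindent\textbf{Proof of Theorem \ref{main}:}
The implications (a)$\Rightarrow$(b) and (a$'$)$\Rightarrow$(b$'$) are trivial.

\emph{(c)$\Rightarrow$(a).} As in the proof of Theorem \ref{structure}, $dC$ is carried by $\Lambda:=\{G_-=0\}\cap\cI$. The claim $g:=\wh f\wedge1$ is strictly positive. It satisfies $0\le\ug\le G$, because $\EE^\QQ[g|\cF_t]\le\wh X_t+\EE^\QQ[e_T|\cF_t]$ for all $\QQ\in\cM$. So every predictable time with graph in $\Lambda$ is active and singular. By Proposition \ref{cover}, $C$ is absorbable, and $h_y$ is representable.

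\emph{(b)$\Rightarrow$(c).} Here we use the reference pair of Subsection \ref{sub3}. Let $\tau$ be active and singular, with $\PP(\tau\le T)>0$, and let $g$ be the corresponding claim. The restrictions of $\tau$ to events in $\cF_{\tau-}$ are again active and singular. By Lemma \ref{absorb}(iii) and exhaustion, it therefore suffices to find a non-null $F\in\cF_{\tau-}$, $F\subset\{\tau\le T\}$, such that $\tau_F$ is exhaustible.

Take $a$ as in \eqref{direction}. Let $\sigma$ be the exit time of $a^\top(S-S_0)$ from $(-\varepsilon,\varepsilon)$ if the exit occurs at $+\varepsilon$, and let $\sigma=\infty$ otherwise. For small $\varepsilon$, and after changing the sign of $a$ if necessary, the event $\{\sigma<\tau\le T\}\in\cF_{\tau-}$ is not null. We restrict $\tau$ to this event. By optional stopping, $E:=\{\sigma=\infty\}$ satisfies $\QQ(E)\ge1/2$ for all $\QQ\in\cM$.

Let $\beta$ be the $\PP^\circ$-local martingale part of $a^\top S$. It has the same quadratic variation as $a^\top S$, and hence, by Assumption \ref{NA}, the same intervals of constancy. Let $F$ be the event that Lemma \ref{bet}(ii) provides for $\beta$ and $\tau$.

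Let $(\eta_n)$ announce $\tau_F$, and replace $\eta_n$ with $(\eta_n\vee\sigma)\wedge T$. On $F$, these times are smaller than $\tau$ and increase to $\tau$. Off $F$, they eventually equal $T$, and on $E$ they all equal $T$. By Lemma \ref{known}(iii), there are $\QQ^n\in\cM$, with density processes $Z^n$, such that
$$
\EE\big[gZ^n_T/Z^n_{\eta_n}\big|\cF_{\eta_n}\big]-\ug_{\eta_n}\longrightarrow0\quad\text{in probability}.
$$
So these conditional expectations tend to zero in probability on $F$. The ratio of a positive random variable to its conditional expectation has mean one. Since $g>0$, it follows that $Z^n_T/Z^n_{\eta_n}\to0$ in probability on $F$.

Thus the processes $N^n:=(Z^n/Z^\circ)/(Z^n/Z^\circ)^{\eta_n}\in\cN(1)$ are identically $1$ on $E$, and $N^n_T\to\one_{F^c}$ in probability. Proposition \ref{realize} gives $N\in\cN(1)$ with $N_T=\one_{F^c}$. By the choice of $F$, we have $N_{\tau-}\ge1$ on $F$. Hence $\tau_F$ is exhaustible.

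\emph{(b$'$)$\Rightarrow$(d$'$)$\Rightarrow$(a$'$).} The first implication is Proposition \ref{realize}. The second follows from Lemma \ref{known}(i) and does not use continuity.

\emph{(d$'$)$\Rightarrow$(c$'$).} Condition (d$'$) implies (a$'$), hence (a), hence (c). If $0$ is singular, then $\EE^{\QQ^n}[g]\to0$ for some $g>0$ and $\QQ^n\in\cM$. So $d\QQ^n/d\PP\to0$ in probability, and (d$'$) gives $Z\in\cZ(1)$ with $Z_T=0$.

\emph{(c$'$)$\Rightarrow$(d$'$).} We return to $X^\circ=1$. Let $N^n\in\cN(1)$ satisfy $Z^\circ_TN^n_T\to h$ in probability. We stop each $N^n$ at a late reducing time, mix it with the constant $1$ with weight $1/n$, and pass to a subsequence. In this way we may assume that $Z^n:=Z^\circ N^n$ are density processes of measures in $\cM$ and that $Z^n_T\to h$ a.s.

Put $g:=1/(1+\sup_nZ^n_T)>0$. Then $\EE[Z^n_Tg]\to\EE[hg]$ by dominated convergence, so Proposition \ref{least} applies with $X=0$. A predictable time with graph in $\{\ug_-=0\}\cap(\cI\cup\llbracket0\rrbracket)$ is singular. Since $\cF_0$ is trivial, it is either active or a.s.\ equal to $0$. By Proposition \ref{cover}, $h$ is representable.

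\emph{General semimartingales.} Condition (d$'$) is invariant under equivalent changes of measure, so it implies (a$'$) under every $\PP'\sim\PP$. Conversely, (a$'$) under some $\PP'\in\cM$ implies (d$'$) by Proposition \ref{realize}.\hfill$\square$

\vspace{2mm}

\noindent\textbf{Proof of Corollary \ref{brown}:}
The process $S$ is continuous by Assumption \ref{NA}. If $\cM$ is a singleton, then $\cD=\cM$ and (a) is clear. Suppose that it is not. All predictable times $\tau>0$ are active, so we need to find a singular one that is not exhaustible.

Let $\beta\in\cN$, and let $\tau>0$ be a predictable time such that, on $\{\tau\le T\}$, $\beta$ is constant on no interval $[t,\tau]$. We claim that $\tau$ is singular. The martingales $\Psi^n$ of Lemma \ref{bet}(i) are $\PP^\circ$-density processes of measures in $\cM$. With $g:=1/(1+\sup_n\Psi^n_T)>0$, we get
$$
\EE^\circ\big[\ug_{\tau_n}\one_{\{\tau_n\le T\}}\big]\le\EE^\circ\big[\Psi^n_Tg\one_{\{\tau_n\le T\}}\big]\longrightarrow0,
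$$
which proves the claim.

Take a nonconstant $\beta\in\cN$, and let $\tau^0$ be the time at which $|\beta-\beta_0|$ hits a small positive level. Then $\tau^0$ is singular, and $F:=\{\tau^0\le T\}$ is not null. Let $\mathcal S$ be the class of singular times $\tau>0$ with $\{\tau\le T\}=F$.

This class is stable under countable suprema. Indeed, let $\tau^j\in\mathcal S$ have claims $g_j$, and choose $c_j>0$ with $\PP(c_jg_j<1)\le2^{-j}$. Then $g:=1\wedge\inf_jc_jg_j$ is strictly positive. On $F$, the left-continuous process $\ug_-$ vanishes at every $\tau^j$, and hence at their supremum. Consequently, some $\tau\in\mathcal S$ maximizes $\EE[\tau\wedge T]$.

Suppose that $\tau$ is exhaustible by means of $N\in\cN$. Let $\zeta$ be the first zero of $N$ on $F$, and let $\zeta=\infty$ off $F$. As $N$ is continuous, $\zeta$ is predictable and $\tau<\zeta\le T$ on $F$. By the claim with $\beta=N$, we have $\zeta\in\mathcal S$. This contradicts the choice of $\tau$.\hfill$\square$

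\subsection{The jump at maturity}\leavevmode

\noindent\textbf{Proof of Theorem \ref{cap}:}
Write $\ue=\ue_0+H\cdot S+J$, so that $\phi=\Delta J_T\ge0$. Since $\cF_{T-}=\cF_T$, no local martingale jumps at $T$.

(1) Take $K=1+L-C$ from the proof of Theorem \ref{structure}. By Assumption \ref{noise}, the set $\Gamma:=\llbracket0,T\llbracket$ is elementary, so some $R$ absorbs $\one_\Gamma\cdot C$. The process $N:=1+L+R-\one_\Gamma\cdot C\ge K$ belongs to $\cN(1)$, and $N_T=K_T+\Delta C_T=K_{T-}$. Hence $Z:=Z^\circ N$ is an ELMD with $Z_T=\wh Y_{T-}\ge h_y$, and equality holds on $\{G_{T-}>0\}$.

Now $yh_y=U'(\wh f)=U'(G_{T-}+\phi)$. On $\{G_{T-}>0\}$ this gives $yh_y=yZ_T<U'(\phi)$, and on $\{G_{T-}=0\}$ it gives $yh_y=U'(\phi)\le yZ_T$. This proves the first formula. Applying $I$ yields the second.

(2) If $\wh Y_{T-}=h_y$, the deflator $Z$ above represents $h_y$. Conversely, if $Z'$ represents $h_y$, then $Z'\ge\wh Y$, and so $h_y=Z'_{T-}\ge\wh Y_{T-}\ge h_y$.

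(3) Neither $\phi$ nor Assumption \ref{noise} depends on the physical measure. So sufficiency follows from (1) and $U'(0)=\infty$. For necessity, we may assume that $\PP=\PP^\circ\in\cM$. Suppose that $\PP(\phi>0)>0$.

Since $|\ue|\le\rho$, localization gives $\EE^\QQ[J_T-J_\sigma|\cF_\sigma]\le2\rho$ for all $\QQ\in\cM$ and all stopping times $\sigma$. Also $\Delta J\le2\rho$. Therefore $J_T\in L^1(\QQ)$ for all $\QQ\in\cM$, and
$$
\EE[J_T^2]=\EE\Big[\int_0^T\big(2(J_T-J_t)+\Delta J_t\big)\,dJ_t\Big]\le6\rho\,\EE[J_T]<\infty .
$$

\emph{A wealth process that touches the constraint at $T-$.} Let $\beta:=a^\top S$, with $a$ as in \eqref{direction} for $\tau=T$, and let $\Psi$ be given by Lemma \ref{bet}(iii). Fix $0=t_0<t_1<\cdots$ with $t_n\uparrow T$, and put
$$
R:=\Psi+\sum_{n\ge1}\Psi\int_0^\cdot\one_{(t_{n-1},t_n]}\Psi^{-1}\,dJ .
$$
By Lemma \ref{sum} the series converges uniformly, so $R>0$ on $[0,T)$ and $R_{T-}=0$. By integration by parts, $R=1+J+M$ on $[0,T)$, where $M$ is a stochastic integral with respect to $\beta$. Since $M$ converges at $T$, it extends to a stochastic integral on $[0,T]$.

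Let $\theta$ be the infimum of the times $t<T$ at which either $R_t>c$, or $t\ge s$ and $\PP(\phi>0|\cF_t)<1/2$. For $c\ge1$ large and $s<T$ close to $T$, the event $\{\theta=\infty\}$ is not null. By martingale convergence, it is contained in $\{\phi>0\}$. Put
$$
X:=1-\ue_0-H\cdot S+M^\theta,\qquad G:=X+\ue=1+J+M^\theta,\qquad f:=X_T+e_T=G_T .
$$
Then $0\le G\le c+J$. So $X$ is bounded from below and is a martingale under every $\QQ\in\cM$. Its initial value is $x:=1+x_0$, and $f\in L^2$. On $\{\theta=\infty\}$ we have $G_{T-}=0$ and $f=\phi>0$. Elsewhere $f\ge R_\theta>0$.

\emph{A physical measure for which $X$ is optimal.} Let $F\subset\{\theta=\infty\}$ be the event that Lemma \ref{bet}(ii) provides for $\beta$ and the predictable time $T_{\{\theta=\infty\}}$. Choose $F_n\in\cF_{t_n}$ with $F_n\subset\{\theta>t_n\}$ and $\PP(F_n\triangle F)\to0$. By Lemma \ref{known}(iii) and pasting, there is a measure in $\cM$ whose density $\xi_n$ satisfies $\EE[\xi_n|\cF_{t_n}]=1$ and $\EE[\xi_ne_T]\le\EE[\ue_{t_n}]+1/n$. Since $G_{t_n}\le c$ on $F_n$ and $G_{t_n}\to0$ on $F$, we have
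$$
\EE[\one_{F_n}\xi_nf]\le\EE[\one_{F_n}G_{t_n}]+1/n\longrightarrow0 .
$$
Define $\QQ^n\in\cM$ by $d\QQ^n/d\PP:=1+\frac12\one_{F_n}(\xi_n-1)$. As $f>0$, these densities tend in probability to $k:=1-\frac12\one_F$, and
$$
x+\EE^{\QQ^n}[e_T]=\EE^{\QQ^n}[f]\longrightarrow\EE[kf].
$$

Let $y:=1/\EE[kf^2]$ and $d\PP':=ykf^2\,d\PP$. Then $d\QQ^n/d\PP'\to k\,d\PP/d\PP'=(U^\circ)'(f)/y$ in probability. By Lemma \ref{verif}, this limit is the dual optimizer $h_y$ for $\PP'$ and $U^\circ$, and $y$ is interior. If it were representable under $\PP'$, some $N\in\cN(1)$ would satisfy $N_T=k\ge\one_{F^c}$. The choice of $F$ would then give $1/2=N_T=N_{T-}\ge1$ on $F$, which is impossible.\hfill$\square$

\section{Appendix}
\noindent The following two lemmas hold under any probability measure.

\subsection{Series of local martingales}

\begin{lemma}\label{sum}
Let $R^j\ge0$ be c\`adl\`ag, and let $C^j\ge0$ be adapted and increasing with $\sum_j\EE[C^j_T]<\infty$. Suppose that each $R^j-C^j$ is a local martingale null at zero. Then $R:=\sum_jR^j$ converges uniformly a.s., and $R-\sum_jC^j$ is a local martingale. If $\beta$ is a continuous local martingale with $[R^j,\beta]=0$ for all $j$, then $[R,\beta]=0$.

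In particular, $\cZ(1)$ is stable under countable convex combinations.
\end{lemma}

\begin{proof}
Localization and Fatou's lemma give $\EE[R^j_\sigma]\le\EE[C^j_T]$ for every stopping time $\sigma$. Applying this at the first passage times of finite sums, we get
$$
\delta\,\PP\Big(\sup_t\sum_{j\ge m}R^j_t>\delta\Big)\le\sum_{j\ge m}\EE[C^j_T],\qquad\delta>0.
$$
Since the tails decrease in $m$, they tend to zero uniformly a.s.

Let $c>|\beta_0|$, and let $\sigma$ be the first time at which $R+|\beta|$ exceeds $c$. Stop the partial sums of $R^j-C^j$, and their products with $\beta$, at $\sigma$. They are local martingales dominated by a multiple of $c+R_\sigma+\sum_jC^j_T\in L^1$. Hence their limits are martingales. Letting $c\to\infty$ proves the local martingale property and $[R,\beta]=0$.

For the last assertion, take constant $C^j$ and $\beta=0$, and apply the result to the weighted deflators and to their products with each $S^i$.
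\end{proof}

\subsection{Betting just before a predictable time}

\begin{lemma}\label{bet}
Let $\beta$ be a continuous local martingale. Let $\tau>0$ be a predictable time, announced by $(\tau_n)$, with $\PP(\tau\le T)>0$. Suppose that, on $\{\tau\le T\}$, $\beta$ is constant on no interval $[t,\tau]$, $t<\tau$.
\begin{enumerate}[(i)]
\item There are bounded, strictly positive martingales $\Psi^n=1+H^n\cdot\beta$, equal to $1$ up to $\tau_n$ and constant after $\tau$, such that $\Psi^n_T\to0$ a.s.\ on $\{\tau\le T\}$.
\item There is a non-null $F\in\cF_{\tau-}$, $F\subset\{\tau\le T\}$, such that every local martingale $N\ge0$ with $[N,\beta]=0$ and $N_T\ge\one_{F^c}$ satisfies $N_{\tau-}\ge1$ on $F$.
\item If $\tau=T$, there is a local martingale $\Psi=1+H\cdot\beta$ that is strictly positive on $[0,T)$ and satisfies $\Psi_T=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $\{\tau\le T\}$ we have $[\beta]_\tau>[\beta]_{\tau_n}$, so $\cE(a(\beta^\tau-\beta^{\tau_n}))_T\to0$ there as $a\to\infty$. Choose $a=a_n$ such that
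$$
\PP\big(\tau\le T,\ \cE(a_n(\beta^\tau-\beta^{\tau_n}))_T>1/n\big)\le2^{-n}.
$$
Let $\Psi^n$ be this exponential stopped when it reaches $2^n$, which happens with probability at most $2^{-n}$. The Borel--Cantelli lemma gives the claim.

(ii) By continuity, $\Psi^n_T\one_{\{\tau\le T\}}$ is $\cF_{\tau-}$-measurable. Egorov's theorem gives a non-null $F\in\cF_{\tau-}$, $F\subset\{\tau\le T\}$, and constants $\varepsilon_n\to0$ with $\Psi^n_T\le\varepsilon_n$ on $F$. Since $N\Psi^n$ is a supermartingale,
$$
N_{\tau_n}\ge\EE[\one_{F^c}\Psi^n_T|\cF_{\tau_n}]=1-\EE[\one_F\Psi^n_T|\cF_{\tau_n}]\ge1-\varepsilon_n .
$$
It remains to let $n\to\infty$.

(iii) Choose inductively $t_n\uparrow T$ and constants $a_n$ such that
$$
\PP\big(a_n^2([\beta]_{t_{n+1}}-[\beta]_{t_n})<1\big)\le2^{-n},
$$
and put $\nu:=\sum_na_n\one_{(t_n,t_{n+1}]}$. Then $\int_0^t\nu^2\,d[\beta]$ is finite for $t<T$ and a.s.\ infinite for $t=T$. Hence $\Psi:=\cE(\nu\cdot\beta)$ is strictly positive on $[0,T)$ and tends to zero at $T$. A convergent continuous local martingale has finite quadratic variation, so $\Psi=1+(\Psi\nu)\cdot\beta$ on all of $[0,T]$.
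\end{proof}

\end{document}
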